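\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\N}{{\cal N}}
\newcommand{\Dir}{{\cal E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\begin{document}

\title{Non-equilibrium dynamics of directed polymers in random media:\\
the number of renormalized valleys is governed by $\psi=1/2$ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their strong disorder renormalization (RG) of master equations (arXiv:0804.1847), Monthus and Garel define the coherence length $l_\Gamma\sim\Gamma^{1/\psi}$ of a directed polymer of length $L$ from the number $2^{L/l_\Gamma}$ of valleys surviving at barrier scale $\Gamma$. They estimate $\psi\sim0.47$ in dimension $1+1$ from sizes $L\le18$. We prove that for $L\to\infty$ the exponent of this length is exactly $\psi=1/2$. This holds in every dimension $1+d$, at every temperature, and for a class of disorder containing the Gaussian law. Valleys are counted by the trace of the propagator, which coincides as $T\to0$ with the count given by both the full and the simplified RG rules. For exponential energies in dimension $1+1$ and $T\to0$, we prove that $l_\Gamma$ is of order $\Gamma^2$, with no logarithmic correction. In this case we also show that almost all valleys contain nearly stretched portions, and that the valleys of moderate slope number at most $\exp(L\,\Gamma^{-3+o(1)})$. The number of valleys and the barriers of an untilted polymer therefore have different exponents.
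\end{abstract}

\maketitle

\section{Introduction}

An elastic line in a random medium relaxes by thermal activation. In the droplet picture \cite{HH,FH}, rearranging a length $l$ requires crossing a barrier of order $l^\psi$, so that the length equilibrated at time $t$ is
\begin{equation}
l(t)\sim (T\ln t)^{1/\psi}.
\end{equation}
Two values of $\psi$ have been defended. The traditional one is the exponent $\theta$ of free-energy fluctuations, equal to $1/3$ in dimension $1+1$. Mikheev, Drossel and Kardar \cite{MDK,DK} supported it by a recursive construction, which they analyzed heuristically and numerically. Langevin simulations gave instead $\psi\simeq0.49$, attributed by their authors to logarithmic corrections \cite{KRG}. Monthus and Garel conjectured that $\psi=1/2$ in all dimensions \cite{MGconj}.

The RG in configuration space of \cite{MGletter,MG} gives the coherence length a precise meaning. Configurations are eliminated in order of decreasing exit rate, and the number $\N_\Gamma$ of those left at barrier scale $\Gamma$ defines $l_\Gamma$ and $\psi$ through
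\begin{equation}
\N_\Gamma=2^{L/l_\Gamma},\qquad l_\Gamma\sim\Gamma^{1/\psi}.
\label{defpsi}
\end{equation}
In \cite{MG} this exponent is identified with the exponent of the equilibration time. The value $\psi\sim0.47$ is fitted on the latter and checked on the former.

Here we determine the exponent of Eq.~(\ref{defpsi}) rigorously. It is $1/2$ in all dimensions, as conjectured, whereas $\psi=\theta$ would give $\ln\N_\Gamma\sim L/\Gamma^3$ in dimension $1+1$. The mechanism is not the one proposed in \cite{MGconj}, and it does not carry over to the equilibration time of an untilted polymer. The closest counting result we know is that of Fyodorov, Le Doussal, Rosso and Texier \cite{FLRT}. It gives the exponential growth of the mean number of equilibria of an elastic line, with no condition on their depth.

Section \ref{secdef} defines the number of valleys, states the results and relates them to the RG rules. The general lower and upper bounds are proved in Sections \ref{seclow} and \ref{secup}. Section \ref{secexp} contains the finer analysis of exponential energies. Section \ref{secphys} discusses the meaning of the exponent, and Section \ref{secconc} concludes.

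\section{Counting the renormalized valleys}
\label{secdef}

\subsection{Model and master equation}

A configuration $\gamma$ is a path of $L$ steps in $\mathbb Z_+^{d+1}$, starting at the origin, with steps among the unit vectors $e_0,\dots,e_d$. We write $|y|$ for the sum of the coordinates of $y$. The energy is
\begin{equation}
E(\gamma)=\sum_{x=1}^L\epsilon(\gamma_x).
\end{equation}
A move displaces one monomer: it exchanges two consecutive different steps, or changes the last step. Its rate is
\begin{equation}
W(\gamma\to\gamma')=\min\big(1,e^{-[E(\gamma')-E(\gamma)]/T}\big).
\end{equation}
For $d=1$ this is the model of Section III\,B of \cite{MG}. The generator $W$ is reversible for $\pi\propto e^{-E/T}$, with Dirichlet form
\begin{equation}
\Dir(f)=\sum_{\{\gamma,\gamma'\}}\min\big(\pi(\gamma),\pi(\gamma')\big)\,[f(\gamma)-f(\gamma')]^2 ,
\end{equation}
where the sum is over pairs related by one move.

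The site energies are independent and identically distributed. We assume that their law has a density and unbounded support, and satisfies a Poincar\'e inequality ${\rm Var}\,h(\epsilon)\le C\,\EE\,h'(\epsilon)^2$. The Gaussian and exponential laws used in \cite{MG} both qualify. Adding a constant does not affect the dynamics, so we take $\EE\,\epsilon=0$. The symbols $\PP$ and $\EE$ always refer to the disorder.

\subsection{Number of valleys at scale $\Gamma$}

We measure $\Gamma$ in energy units, so the RG scale of \cite{MG} is $\Gamma/T=\ln t$. In the quasi-equilibrium description of \cite{MG}, the propagator at time $t$ is a sum of rank-one projectors, one for each valley. Its trace is then the number of valleys. We therefore define
\begin{equation}
\N_\Gamma={\rm Tr}\,e^{tW}=\sum_\gamma P(\gamma,t\,|\,\gamma,0),\qquad t=e^{\Gamma/T}\qquad(T>0).
\label{trace}
\end{equation}
This way of counting metastable states of finite lifetime is due to Biroli and Kurchan \cite{BK}, following Gaveau and Schulman \cite{GS}.

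The \emph{depth} of $\gamma$ is the smallest $D$ such that some sequence of moves leads from $\gamma$ to a configuration of lower energy without exceeding $E(\gamma)+D$. The ground state has infinite depth. A configuration of depth larger than $\Gamma$ is called a \emph{bottom}, and we set
\begin{equation}
\N_\Gamma=\text{number of bottoms}\qquad(T=0).
\label{zeroT}
\end{equation}

\subsection{Statement of the results}

\textbf{Result A.} \emph{Fix $d\ge1$, the disorder law and any $T_0>0$. There are constants $c,C,\Gamma_0>0$ such that, for each $0\le T\le T_0$ and $\Gamma\ge\Gamma_0$, almost surely for all large $L$,}
\begin{equation}
\frac{c}{\Gamma^2}\le\frac{\ln\N_\Gamma}{L}\le\frac{C\ln^2\Gamma}{\Gamma^2}.
\label{resA}
\end{equation}
\emph{In particular the exponent of Eq.~(\ref{defpsi}) is $\psi=1/2$.}

\medskip
\textbf{Result B.} \emph{Let $d=1$ and $T=0$, and let $1-\epsilon$ be exponential of mean one. There are constants $c,C,\xi,k_0,\Gamma_0>0$ such that, for each $\Gamma\ge\Gamma_0$, the following holds almost surely for all large $L$.}

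(i) \emph{There is no logarithmic correction:}
\begin{equation}
\frac{c}{\Gamma^2}\le\frac{\ln\N_\Gamma}{L}\le\frac{C}{\Gamma^2}.
\end{equation}

(ii) \emph{Except for a fraction at most $e^{-cL/\Gamma^2}$, every bottom contains disjoint segments of total length at least $\xi L$, each having at least $\Gamma^2$ steps of which at most $k_0$ are of the minority kind.}

(iii) \emph{Fix $\rho>0$, and call a path balanced if any $\lceil\Gamma\rceil$ consecutive steps include at least $\rho\Gamma$ steps of each kind. For $\Gamma\ge\Gamma_0(\rho)$, the number of balanced bottoms is at most $\exp(C_\rho L\ln^5\Gamma/\Gamma^3)$.}

\medskip
From Section \ref{seclow} on, the constants $c,C$ may change from line to line. They depend only on $d$, $T_0$ and the disorder law, unless a subscript indicates otherwise.

\subsection{Relation with the full and simplified RG rules}
\label{secRG}

We check that, almost surely, the trace (\ref{trace}) and the numbers of survivors of both RG procedures of \cite{MG} converge to (\ref{zeroT}) when $T\to0$ at fixed $L$ and $\Gamma>0$. In this subsection, $\asymp$ and $\lesssim$ hide factors that depend only on the number of configurations.

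Put $c(i,j)=\pi(i)W(i\to j)$, using the current renormalized rates. Let $a$ be the state being decimated, $\Omega_a$ its exit rate, and $p=p(a)$ its preferred exit, which maximizes $c_i=c(a,i)$. Then $c_{\rm tot}=\sum_ic_i=\pi(a)\Omega_a\asymp c_p$. The full rule adds $c(i,a)c_j/c_{\rm tot}$ to $c(i,j)$. The simplified rule only adds $c(i,a)$ to $c(i,p)$, and $c(p,a)c_i/c_{\rm tot}$ to $c(p,i)$. Both preserve $c(i,j)\asymp c(j,i)$.

For both rules, the terms added to the form $\frac12\sum c(i,j)(f_i-f_j)^2$ are of order $\sum_ic_i(f_i-f_p)^2$. The terms removed are of order
\begin{equation}
\sum_ic_i(f_i-f_a)^2\asymp c_p(f_a-f_p)^2+\sum_ic_i(f_i-f_p)^2 .
\end{equation}
Moreover $\pi(a)\Omega_a\asymp c(p,a)\le\pi(p)\Omega_a$, because $a$ has the largest exit rate. Thus $\pi(a)\lesssim\pi(p)$. Iterating up to the last survivor $o$, and writing $f_a-f_o$ as a sum of differences along $a,p(a),p(p(a)),\dots$, we get
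\begin{equation}
\Dir(f)\asymp\sum_{a\ne o}\Omega_a\pi(a)(f_a-f_{p(a)})^2,\qquad
\sum_a\pi(a)f_a^2\asymp\pi(o)f_o^2+\sum_{a\neq o}\pi(a)(f_a-f_{p(a)})^2 .
\end{equation}
By the min-max principle, the ordered rates $\Omega_a$ agree with the ordered nonzero eigenvalues of $-W$, up to factors independent of $T$.

The low-temperature behavior of these eigenvalues is classical \cite{FW}, and we recall the argument. Choose $\chi>0$ such that no energy difference lies within $\chi$ of $\Gamma$. For each bottom $\gamma$, take its connected component in $\{E<E(\gamma)+\Gamma\}$. These sets are disjoint, and the Rayleigh quotient is $\lesssim e^{-(\Gamma+\chi)/T}$ on the span of their indicators. Any other configuration $\gamma$ reaches a bottom by successive descents while staying below $E(\gamma)+\Gamma-\chi$. Hence $\pi(\gamma)f(\gamma)^2\lesssim e^{(\Gamma-\chi)/T}\Dir(f)$ whenever $f$ vanishes on the bottoms. So there are as many eigenvalues $\ll1/t$ as there are bottoms, and all the others are $\gg1/t$. This proves the claim.

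\section{Lower bound: kinks in Sinai potentials}
\label{seclow}

\subsection{Construction of independent double wells}

We use only the steps $e_0$ and $e_1$, and write $(x,j)$ for the site $(x-j)e_0+je_1$. There is a \emph{kink} at $x$ if the step from monomer $x$ to monomer $x+1$ is $e_1$. When the kinks are separated, the $j$-th one moves in a potential $V_j$ with increments
\begin{equation}
V_j(x)-V_j(x-1)=\epsilon(x,j-1)-\epsilon(x,j).
\end{equation}
This is a Sinai potential, whose valleys of depth $\Gamma$ are a distance of order $\Gamma^2$ apart \cite{LMF}.

Let $m=\lceil\Gamma^2\rceil$. Examine from left to right the $\lfloor L/8m\rfloor$ consecutive cells $[b,b+4m]$ of $[0,L/2]$. Suppose that $j-1$ cells have been accepted so far. We accept the next one if the increments of $V_j$ over its four quarters are respectively
\begin{equation}
\le-2\Gamma,\qquad\ge2\Gamma,\qquad\le-2\Gamma,\qquad\ge2\Gamma .
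\end{equation}
The cell then offers two wells to kink $j$, the open intervals $(b,b+2m)$ and $(b+2m,b+4m)$.

Each test uses new independent energies, so the outcomes are independent with a common success probability. By the central limit theorem, this probability is bounded below uniformly in large $\Gamma$. Almost surely, the number $k$ of accepted cells is therefore at least $cL/\Gamma^2$ for large $L$.

We must also prevent new kinks from entering through the free end. Call $z=(x_0,k)$, with $L/2<x_0<L$, a \emph{pin} if $\epsilon(z')\ge\epsilon(z)+2\Gamma$ for all sites $z'=z-e_\mu+e_\nu\ne z$. Given $k$, these events are independent for different $x_0$. Their probability is positive and does not decay with $L$, since the support of the law is unbounded. By the Borel--Cantelli lemma a pin exists for all large $L$, and we fix one.

\subsection{Contribution to the trace}

For each of the $2^k$ choices of wells, define a set ${\cal A}$ of configurations as follows. Their first $x_0$ steps are all $e_0$, except for one kink in each chosen well. The remaining steps are arbitrary. These sets are disjoint.

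Under $\pi(\cdot|{\cal A})$ the kinks are independent, each with the Boltzmann law of its well. The flux through either end of a well is at most $e^{-2\Gamma/T}$. The only other exit from ${\cal A}$ is a move of monomer $x_0$, whose rate is also at most $e^{-2\Gamma/T}$. Thus $\Dir(1_{\cal A})/\pi({\cal A})\le(2k+1)e^{-2\Gamma/T}$.

Jensen's inequality, applied to the orthonormal functions $1_{\cal A}/\sqrt{\pi({\cal A})}$, gives
\begin{equation}
\N_\Gamma\ge\sum_{\cal A}e^{-t\,\Dir(1_{\cal A})/\pi({\cal A})}\ge2^k\exp\big[-(2k+1)e^{-\Gamma/T}\big].
\end{equation}
For $\Gamma\ge3T_0$ we obtain $\ln\N_\Gamma\ge k/2-1$. The construction does not depend on $T$, so the bound passes to $T=0$. This proves the lower bounds of Results A and B(i).

\section{Upper bound in any dimension}
\label{secup}

\subsection{Cutting the polymer into segments}

For $u\le w$ coordinatewise, the \emph{segment} $(u,w)$ is the system of paths from $u$ to $w$ with both ends frozen. Its length is $|w-u|$. Let $\N(u,w)$ be its number of valleys at scale $\Gamma$.

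Forbidding the moves of one monomer lowers the Dirichlet form, and so increases the trace. The resulting generator is a direct sum, over the positions $v$ of that monomer, of the generators of two independent segments. Hence
\begin{equation}
\N(u,w)\le\sum_v\N(u,v)\,\N(v,w).
\label{submult}
\end{equation}
At $T=0$ this also follows directly, since every piece of a bottom is a bottom. In each term the two factors are independent random variables.

The following criterion controls the rare segments that have many valleys. Let $l$ be a power of two. Consider a family of segments of lengths $l2^{-j}$, closed under cutting in the middle, each having at most $R$ possible midpoints. Suppose that
\begin{equation}
\PP[\N(u,w)>2]\le(9R)^{-(j+2)(j+3)}\qquad\text{whenever }|w-u|=l2^{-j}.
\label{crit}
\end{equation}
Then, with $\|X\|_p=(\EE|X|^p)^{1/p}$,
\begin{equation}
\|\N(u,w)\|_2\le3\qquad\text{whenever }|w-u|=l .
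\label{critconc}
\end{equation}
Indeed, we claim that $\|\N\|_{j+2}\le3$ at length $l2^{-j}$. This is trivial at length one. If it holds at level $j+1$, Eq.~(\ref{submult}) gives $\|\N\|_{j+3}\le9R$ at level $j$. H\"older's inequality then gives
\begin{equation}
\|\N\|_{j+2}\le2+\PP[\N>2]^{1/[(j+2)(j+3)]}\,\|\N\|_{j+3}\le3 .
\end{equation}

When (\ref{critconc}) holds for all segments of length $l$, cutting the polymer every $l$ steps yields
\begin{equation}
\EE\,\N_\Gamma\le(d+1)^l\,\big[3(l+1)^d\big]^{L/l}.
\label{firstmoment}
\end{equation}
A bound on the mean is enough: by Markov's inequality and Borel--Cantelli, almost surely $\N_\Gamma\le L^2\,\EE\,\N_\Gamma$ for large $L$.

\subsection{Approximate convexity of the averaged free energy}

Let $0<T\le T_0$. Let $F(u,w)=-T\ln Z(u,w)$ be the free energy of a segment, with the site $u$ excluded, and put $g(y)=\EE F(0,y)$. The function $g$ is subadditive, and $g(e_\mu)=0$.

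We use the inequality of Bobkov and Ledoux \cite{BL}. For independent variables whose law satisfies a Poincar\'e inequality, a function $h$ with $\sum_i(\partial_ih)^2\le n$ and $\max_i|\partial_ih|\le1$ obeys
\begin{equation}
\PP[|h-\EE h|\ge r]\le2\exp[-c\min(r^2/n,r)].
\label{conc}
\end{equation}
It applies to $F(u,w)$ with $n=|w-u|$, since the derivatives of $F$ are occupation probabilities.

Put $\omega_n=\sqrt{n\ln(n+1)}$. Let $X$ be the maximum of $|F-\EE F|$ over all subsegments of a segment of length $n$. There are at most $(n+1)^{2d+2}$ of them, so $\EE X\le C\omega_n$. This has two consequences.

First, let $|y|=n$ and $y_\mu\ge1$. Every path to $y$ contains some step $p\to p+e_\mu$. Summing over $p$ gives $g(y)\ge\min_p[g(p)+g(y-p-e_\mu)]-C\omega_n$. By subadditivity,
\begin{equation}
g(y)\le g(y-e_\mu)\le g(y)+C\omega_n .
\label{lip}
\end{equation}

Second, let $\hat g_n$ be the convex envelope of $g$ on the real simplex $\{z\ge0,\,|z|=n\}$, and fix $M=4d^2$. Summing over the $M-1$ intermediate points gives
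\begin{equation}
g(y)\ge M\hat g_m(y/M)-C\omega_{Mm}\qquad\text{for }|y|=Mm .
\label{skeleton}
\end{equation}

We now show that, for every lattice point $y$ and every real point $z$ of the simplex, including its boundary,
\begin{equation}
g(y)\le\hat g_n(z)+C\omega_n\,(1+\|y-z\|_\infty).
\label{convex}
\end{equation}
Estimates of this kind are due to Alexander \cite{Alex} and Tessera \cite{Tess} in first passage percolation, and the argument below is in the spirit of the latter.

Let $\delta_n$ be the supremum of $g(y)-\hat g_n(z)$ over $\|y-z\|_\infty\le1$. By (\ref{lip}), it suffices to prove $\delta_n\le C\omega_n$. This is clear for $n<M$. Otherwise write $n=Mm+r$ with $0\le r<M$.

Take a convex combination of lattice points that realizes $\hat g_n(z)$, and remove $r$ steps from each point. Eqs.~(\ref{lip}) and (\ref{skeleton}) give a point $z'$ with $|z'|=m$ and $\|Mz'-z\|_\infty\le M$ such that
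\begin{equation}
M\hat g_m(z')\le\hat g_n(z)+C\omega_n .
\end{equation}
By Carath\'eodory's theorem, there are $d+1$ lattice points $y_i$ and convex weights $\alpha_i$ with $z'=\sum\alpha_iy_i$ and $\hat g_m(z')=\sum\alpha_ig(y_i)$. Take $\lfloor M\alpha_i\rfloor$ copies of each $y_i$. The fractional parts of the $M\alpha_i$ sum to an integer $J\le d$. If $J>0$, form the barycenter of the $y_i$ with these fractional weights, round it to a lattice point of the simplex, and take $J$ copies of that point. Finally add $r$ unit steps.

The sum $Y$ of all these vectors lies within distance $C$ of $z$. Subadditivity and the convexity of $\hat g_m$ give $g(Y)\le M\hat g_m(z')+d\,\delta_m$. Using (\ref{lip}) once more,
\begin{equation}
\delta_n\le d\,\delta_m+C\omega_n .
\end{equation}
Since $d\,\omega_m\le\omega_n/2$, induction gives $\delta_n\le C\omega_n$.

\subsection{Relaxation time of a segment}

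Let $\tau(u,w)$ be the smallest constant such that ${\rm Var}_\pi f\le\tau\,\Dir(f)$ for the segment $(u,w)$, of length $n=2m$. Let $\tau'$ be the largest such constant among all its possible halves. We claim that
\begin{equation}
1+\tau\le e^{C\Lambda/T}(1+\tau'),\qquad\Lambda=X+\omega_n .
\label{taurec}
\end{equation}
We combine the midpoint construction of \cite{MDK} with the usual decomposition of a Markov chain into blocks (see for instance \cite{JSTV}).

Let $\bar f(v)$ be the $\pi$-average of $f$ given that the midpoint is $v$. The halves are then independent, so
\begin{equation}
\sum_v\pi(v)\,{\rm Var}_\pi(f|v)\le\tau'\Dir(f).
\label{condvar}
\end{equation}

Consider two neighboring midpoints $v$ and $v'=v-e_\mu+e_\nu$, and put $p=v-e_\mu$ and $q=v+e_\nu$. Let ${\cal A}$ be the set of paths through $p,v,q$, and ${\cal A}'$ the set of paths through $p,v',q$. One move maps $\pi(\cdot|{\cal A})$ onto $\pi(\cdot|{\cal A}')$. The averages of $f$ over these two sets therefore have squared difference at most $\Dir(f)/\min(\pi({\cal A}),\pi({\cal A}'))$. By (\ref{condvar}), the squared difference between $\bar f(v)$ and the average over ${\cal A}$ is at most $\tau'\Dir(f)/\pi({\cal A})$, and likewise for $v'$. Hence
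\begin{equation}
[\bar f(v)-\bar f(v')]^2\le\frac{3(2\tau'+1)\,\Dir(f)}{\min(\pi({\cal A}),\pi({\cal A}'))}.
\label{onestep}
\end{equation}

The function $U(z)=\hat g_m(z-u)+\hat g_m(w-z)$ is convex. Let $v_*$ minimize it among the lattice midpoints. Any midpoint $v$ is joined to $v_*$ by at most $n$ neighbor steps that stay within distance $C$ of the straight line $[v,v_*]$. To see this, write $v_*-v=\sum n_{\mu\nu}(e_\nu-e_\mu)$, where $\mu$ runs over the decreasing coordinates and $\nu$ over the increasing ones. Perform the $i$-th exchange of type $(\mu,\nu)$ at time $i/n_{\mu\nu}$. Each coordinate is monotone, so all the intermediate points are allowed midpoints.

On the straight line we have $U\le U(v)$. By (\ref{lip}) and (\ref{convex}), each set ${\cal A}$ or ${\cal A}'$ met on the way satisfies
\begin{equation}
Z(u,w)\,\pi({\cal A})\ge e^{-[U(v)+C\Lambda]/T},\qquad\text{while}\qquad Z(u,w)\,\pi(v)\le e^{-[U(v)-2\Lambda]/T}.
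\end{equation}
Summing (\ref{onestep}) along these routes gives
\begin{equation}
\sum_v\pi(v)[\bar f(v)-\bar f(v_*)]^2\le3(n+1)^{d+2}e^{C\Lambda/T}(2\tau'+1)\,\Dir(f).
\end{equation}
Together with (\ref{condvar}), this proves (\ref{taurec}). The polynomial prefactor is absorbed because $T\le T_0$.

Now let $n$ be a power of two and $s\ge\ln(n+1)$. By (\ref{conc}), outside an event of probability at most $2(n+1)^{2d+2}e^{-cs}$, every subsegment of any length $r$ satisfies $|F-\EE F|\le\sqrt{rs}+s$. Iterating (\ref{taurec}) down to length one, where $\tau=0$, we then obtain
\begin{equation}
T\ln(1+\tau)\le C\big[\sqrt{ns}+s\ln(n+1)\big].
\label{taubound}
\end{equation}

\subsection{Choice of the length of the segments}

Let $A$ be a large constant, and let $l$ be the largest power of two below $\Gamma^2/(A^2\ln\Gamma)$. At length $n=l2^{-j}$, use (\ref{taubound}) with $s=A(j+3)^2\ln\Gamma$. Its right-hand side is at most $C\Gamma/\sqrt A+CA\ln^4\Gamma$. This is below $\Gamma/2$ when $A$, and then $\Gamma$, are large. Whenever (\ref{taubound}) holds, we thus have
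\begin{equation}
\N(u,w)\le1+(d+1)^ne^{-t/\tau}\le1+(d+1)^{\Gamma^2}\exp\big(-e^{\Gamma/2T_0}\big)\le2 .
\end{equation}
The failure probability is at most $\Gamma^{C-cA(j+3)^2}$. For large $A$, this implies (\ref{crit}) with $R=(l+1)^d$.

Eq.~(\ref{firstmoment}) now gives the upper bound of (\ref{resA}), since $(\ln l)/l\le C\ln^2\Gamma/\Gamma^2$. The constants are uniform in $T\le T_0$, so Fatou's lemma and Section \ref{secRG} extend (\ref{firstmoment}) to $T=0$. Result A is proved.

\section{Exponential energies in dimension $1+1$}
\label{secexp}

To remove the logarithms, we need to know how barriers depend on the number of kinks. In this section $T=0$ and $F(u,w)$ is the ground-state energy. The almost surely unique ground state of a segment is called its \emph{geodesic}.

\subsection{Ground-state energy for an arbitrary slope}

For $y=(a,b)$ and $n=a+b$, put
\begin{equation}
\kappa(y)=1+\min(a,b),\qquad\phi(y)=2\sqrt{ab},\qquad\sigma(y)=n^{1/2}\kappa^{-1/6}.
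\end{equation}
For $n\ge1$ we have $1\le\sigma\le\sqrt n$. Removing one step changes $\phi$ by at most $C\sqrt{n/\kappa}\le C\sigma$, and multiplies $\sigma$ by at most $2^{1/6}$.

The input from exact solvability is the bound
\begin{equation}
\PP\big[|F(0,y)+\phi(y)|>s\,\sigma(y)\big]\le Ce^{-cs}\qquad\text{for all }y\text{ and }s .
\label{tail}
\end{equation}
It follows from two published results. For $P\ge Q$, the last passage time $G$ of a $P\times Q$ array of exponential weights has the law of the largest eigenvalue of a complex Wishart matrix \cite{Joh}. With $G_0=(\sqrt P+\sqrt Q)^2$ and $0<r\le1$, Theorem 2 of \cite{LR} states that
\begin{eqnarray}
\PP[G\ge(1+r)G_0]&\le&C\exp\big[-c\sqrt{PQ}\,r^{3/2}\min\big(r^{-1/2},(P/Q)^{1/4}\big)\big],\nonumber\\
\PP[G\le(1-r)G_0]&\le&C\exp\big[-c\,PQ\,r^{3}\min\big(r^{-1},(P/Q)^{1/2}\big)\big].
\end{eqnarray}
Here $\{P,Q\}=\{a+1,b+1\}$, $F=n+1-G-\epsilon(0)$, and $|G_0-n-\phi|\le C\sigma$. Taking $r=s\sigma/G_0$ gives (\ref{tail}). The remaining range $r>1$ is covered by (\ref{conc}).

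\subsection{Largest barrier of a segment}
\label{secbarrier}

We prove that, for $s\ge1$, with probability at least $1-C\kappa(y)^Ce^{-cs}$,
\begin{equation}
\text{every path from $0$ to $y$ except the geodesic has depth at most }Cs^{4/3}\sigma(y).
\label{depth}
\end{equation}
Consequently
\begin{equation}
\PP[\N(0,y)\ge2]\le C\kappa(y)^C\exp\big[-c\,(\Gamma/\sigma(y))^{3/4}\big].
\label{twovalleys}
\end{equation}
It is essential that the prefactor involves only the number of kinks, and not the length. Step (2) below is a rigorous version, uniform in the slope, of the bisection of \cite{MDK,DK}.

\medskip
(1) \emph{The good event.} Put $K=\kappa(y)$, $\eta=\sqrt{|y|}/K$ and $\delta=|y|/K^4$. By symmetry we may assume that the box $[0,y]$ has $K$ rows. With probability at least $1-CK^Ce^{-cs}$, all pairs $u\le w$ in the box satisfy
\begin{equation}
|F(u,w)+\phi(w-u)|\le Cs\,[\sigma(w-u)+\eta],
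\label{good}
\end{equation}
and all paths in the box with at most $\delta$ steps satisfy $|E|\le Cs\eta$.

If $\delta<1$, this is a union bound over at most $CK^{16}$ pairs. Otherwise, mark every $\lceil\delta\rceil$-th column, as well as the first and last ones. Apply (\ref{tail}) to the at most $CK^{10}$ pairs lying on marked columns. By Doob's inequality, outside an event of probability $CK^5e^{-cs}$, all partial sums of $\epsilon$ along a row between consecutive marked columns are at most $s\sqrt\delta$ in absolute value. Any path of horizontal extent at most $\lceil\delta\rceil$ then has $|E|\le CKs\sqrt\delta=Cs\eta$.

Given $u\le w$, move $u$ to the left and $w$ to the right, to the nearest marked columns. A path for the old pair extends horizontally to a path for the new pair. Conversely, a path for the new pair is converted by replacing its two overhangs with vertical pieces. Hence $F$ changes by at most $Cs\eta$. Also $\phi$ changes by at most $C\sqrt{K\delta}\le C\eta$, and $\sigma$ increases by at most $C\sqrt\delta$. This gives (\ref{good}). The remaining steps are deterministic.

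\medskip
(2) \emph{Connecting nearly optimal paths.} Call a path \emph{taut} if deleting its first and last steps leaves a geodesic. Pieces of taut paths are taut. Fix a pair $(u,w)$, and let $n,\kappa,\phi,\sigma$ refer to $w-u$. By (\ref{good}), every taut path from $u$ to $w$ has energy at most $-\phi+Cs(\sigma+\eta)$.

Let $B(u,w)$ be the smallest $B\ge0$ such that any two of these paths are connected by moves inside $\{E\le-\phi+B\}$. If $n\le\max(\delta,100)$, the good event bounds the energy of every path, and $B\le Cs(1+\eta)$.

For larger $n$, consider the midpoints $v$ with $|v-u|=\lfloor n/2\rfloor$, and the convex function
\begin{equation}
\Delta(v)=\phi(w-u)-\phi(v-u)-\phi(w-v).
\end{equation}
Let $I$ be the smallest interval containing the midpoints of all taut paths. Let $S$ be the maximum of $\sigma$, $\sigma(v-u)$ and $\sigma(w-v)$ over $v\in I$. A taut path through $v$ has energy at least $F(u,v)+F(v,w)$. So (\ref{good}) gives
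\begin{equation}
\Delta(v)\le Cs(S+\eta)
\label{defect}
\end{equation}
at the two ends of $I$, and by convexity on all of $I$.

To move the midpoint from $v$ to a neighbor $v'\in I$, let $p$ and $q$ be their common predecessor and successor. First rearrange the left half into the geodesic from $u$ to $p$, followed by the step to $v$. Then rearrange the right half into the step to $q$, followed by the geodesic to $w$. One move now replaces $v$ by $v'$, and both new halves are taut. Once the target midpoint is reached, rearrange the halves into those of the target path.

While one half is being rearranged, the other is taut. Therefore
\begin{equation}
B(u,w)\le Cs(S+\eta)+\max_{v\in I}\,\max\big(B(u,v),B(v,w)\big).
\label{Brec}
\end{equation}
The recursion reaches the base case after at most $C\ln(2K)$ levels. Since $S\le\sqrt n$, every pair satisfies
\begin{equation}
B(u,w)\le Cs\,[\sqrt n+\eta\ln(2K)].
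\label{Bcrude}
\end{equation}

We improve this when $n>\eta^2$ and $\kappa\ge C_1s^2$, for a large constant $C_1$. Write $w-u=(a,b)$ and $v-u=(\alpha a,\beta b)$. Then
\begin{equation}
\Delta(v)=\phi\,\Big[1-\sqrt{\alpha\beta}-\sqrt{(1-\alpha)(1-\beta)}\Big]\ge\frac{\phi}{2}(\alpha-\beta)^2\ge c\sqrt{n\kappa}\,(\alpha-\beta)^2 .
\end{equation}
On $I$, Eq.~(\ref{defect}) gives $\Delta\le Cs\sqrt n$, and so $|\alpha-\beta|\le1/10$ if $C_1$ is large. A weighted mean of $\alpha$ and $\beta$ equals $\lfloor n/2\rfloor/n$, so both lie in $[1/3,2/3]$. For each half, the scale $\sigma$ is thus multiplied by at most $\sqrt{0.51}\;3^{1/6}<0.9$. In particular $S=\sigma$.

Iterate (\ref{Brec}) as long as the two conditions hold. The values of $\sigma$ decrease geometrically. When one condition fails, we have $\sqrt n\le Cs^{1/3}\sigma+\eta$, and we use (\ref{Bcrude}). Since $\eta\ln(2K)\le C\sigma(y)$, every pair in the box satisfies
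\begin{equation}
B(u,w)\le Cs^{4/3}\,[\sigma(w-u)+\sigma(y)].
\label{Bfine}
\end{equation}

\medskip
(3) \emph{Finding a piece to improve.} Let $\gamma$ be any path from $0$ to $y$. A piece of $\gamma$ with displacement $(a,b)$ and $n\ge2$ steps contains a window of $\lceil n/2\rceil$ steps with displacement at least $(\lfloor a/2\rfloor,\lfloor b/2\rfloor)$. Indeed, the first and last windows cover the piece, so each of the two inequalities holds for one of them. As the window slides, its displacement changes by at most one unit in each coordinate, so some window satisfies both.

This window has at least half the value of $\kappa$ of the piece. Its $\sigma$ is thus at most $\sqrt{2/3}\;2^{1/6}<1$ times that of the piece. For any window between the two, the factor is at most $2^{1/6}$. Repeating the construction gives a nested sequence of windows that grows one step at a time from a single step to the whole of $\gamma$. All of them have $\sigma\le2\sigma(y)$.

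If $\gamma$ is not the geodesic, take the first window of this sequence on which it is not a geodesic. On this window $\gamma$ is taut. By (\ref{good}) and (\ref{Bfine}), it can be replaced by the geodesic of the window without raising the energy by more than $Cs^{4/3}\sigma(y)$. The final energy is lower, which proves (\ref{depth}).

\subsection{Counting with segments adapted to the density of kinks}

Let $\ell$ be the power of two with $\Gamma^2\le\ell<2\Gamma^2$. We cut a path by the following rule. From the current point, advance by blocks of $\ell$ steps, and cut after the first number $i$ of blocks for which the displacement satisfies $\kappa\le i^{21}$. Since $\kappa$ is nondecreasing along a path, this displacement belongs to
\begin{equation}
Y_i=\big\{y:\ |y|=i\ell,\ \ (i/2)^{21}\le\kappa(y)\le i^{21}\big\},\qquad\#Y_i\le2i^{21}.
\end{equation}
A cut occurs at the latest when $i^{20}\ge\ell$. The length of the final incomplete piece is therefore bounded in terms of $\Gamma$ alone.

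We claim that, uniformly in $i$ and $\Gamma$,
\begin{equation}
\EE\,\N(0,y)\le C\qquad\text{for }y\in Y_i .
\label{bounded}
\end{equation}
Let $l$ be the largest power of two not exceeding $\max(1,\ell/(Ai))$, where $A$ is a large constant. The segments with $\kappa\le i^{21}$ form a family closed under cutting, with at most $R=i^{21}$ midpoints. At length $l2^{-j}>1$, Eq.~(\ref{twovalleys}) and $\sigma\le\sqrt n$ give
\begin{equation}
\PP[\N\ge2]\le Ci^C\exp\big[-c(Ai2^j)^{3/8}\big].
\end{equation}
For large $A$ this implies (\ref{crit}), and hence (\ref{critconc}). Cutting $(0,y)$ into at most $2Ai^2$ segments of length $l$, we get
\begin{equation}
\|\N(0,y)\|_2\le(3R)^{2Ai^2}\le e^{Ci^2\ln(2i)}.
\end{equation}
On the other hand, $\Gamma/\sigma(y)\ge ci^3$ on $Y_i$. So (\ref{twovalleys}) gives $\PP[\N(0,y)\ge2]\le Ci^Ce^{-ci^{9/4}}$. The inequality $\EE\,\N\le1+\PP[\N\ge2]^{1/2}\|\N\|_2$ now proves (\ref{bounded}).

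Put $m_i=\sum_{y\in Y_i}\EE\,\N(0,y)$, so that $m_i\le Ci^{21}$. Choose $\lambda$ and, for a given $\chi>0$, choose $i_0$, both independently of $\Gamma$, such that
\begin{equation}
\sum_{i\ge1}m_ie^{-\lambda i}\le\frac14,\qquad\sum_{i>i_0}m_ie^{-\chi i}\le\frac14 .
\end{equation}
Call a piece \emph{short} if $i\le i_0$. Let $\N^{(\xi)}$ count the bottoms whose short pieces cover at most $\xi L$ steps. The pieces of a bottom are bottoms of independent segments. Summing over the number $r$ of pieces and over their displacements gives
\begin{equation}
\EE\,\N^{(\xi)}\le C_\Gamma\,e^{(\lambda\xi+\chi)L/\ell}\sum_{r\ge0}2^{-r}.
\end{equation}

Taking $\xi=\chi=1$ proves the upper bound of Result B(i). For B(ii), let $c_0$ be the constant in the lower bound, and take $\chi=\lambda\xi=c_0/4$. Then $\N^{(\xi)}/\N_\Gamma\le e^{-cL/\Gamma^2}$ for large $L$. Each short piece has at least $\Gamma^2$ steps and fewer than $k_0=i_0^{21}$ minority steps. This proves B(ii).

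\subsection{Valleys of moderate slope}

Pieces of balanced paths are balanced. Eqs.~(\ref{submult})--(\ref{firstmoment}) therefore remain valid when only balanced bottoms are counted. Let $l$ be the largest power of two below $\Gamma^3/(A\ln^4\Gamma)$, and consider a segment of length $n=l2^{-j}$.

If $n\ge\lceil\Gamma\rceil$ and the segment contains a balanced path, then $\kappa\ge\rho n/4$. Hence $(\Gamma/\sigma)^{3/4}\ge c_\rho(A2^j)^{1/4}\ln\Gamma$. If $n<\lceil\Gamma\rceil$, then $(\Gamma/\sigma)^{3/4}\ge\Gamma^{3/8}$, while $j\le C\ln\Gamma$.

In both cases (\ref{twovalleys}) implies (\ref{crit}) with $R=l+1$, provided $A$ and $\Gamma$ are large in terms of $\rho$. Eq.~(\ref{firstmoment}) then gives Result B(iii).

\section{Physical interpretation of the exponent}
\label{secphys}

In dimension $1+1$, two properties of the same landscape must be distinguished.

(a) \emph{Barriers of an untilted polymer.} Take exponential energies, $y=(L/2,L/2)$ and $s=C\ln L$ in (\ref{depth}). With probability tending to one, all finite depths are at most $CL^{1/3}(\ln L)^{4/3}$. This agrees with \cite{MDK,DK}. With both ends fixed at the same height and $T\to0$, the barrier exponent of the equilibration time is therefore at most $1/3$.

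(b) \emph{Number of valleys.} Eq.~(\ref{defpsi}) gives every valley the same weight, whatever its energy. Configurations of moderate slope contribute at most one degree of freedom per length $\Gamma^{3-o(1)}$. A nearly stretched polymer has one per length of order $\Gamma^2$, because each isolated kink chooses its own Sinai well. Result B(ii) shows that such portions occur in almost all valleys.

The value $1/2$ thus comes from the Sinai motion of dilute kinks. The argument of \cite{MGconj} relied instead on the energy and entropy fluctuations of typical excitations. The kink mechanism explains why the exponent depends neither on the dimension nor on the temperature. In particular, Result A also holds in the high-temperature phase of $d\ge3$, where the equilibrium polymer is diffusive. The length $l_\Gamma$ should therefore not be identified with the length equilibrated after a quench from a flat configuration.

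\section{Conclusion}
\label{secconc}

We have proved that a long directed polymer has $\exp(L\,\Gamma^{-2+o(1)})$ valleys at barrier scale $\Gamma$, in all dimensions and at all temperatures. For the coherence length defined in \cite{MG}, this replaces the estimate $\psi\sim0.47$ by the exact value $\psi=1/2$. For exponential energies in dimension $1+1$ at $T=0$, the upper and lower bounds on $\ln\N_\Gamma$ match up to a constant factor.

Two questions remain open. The first is whether the factor $\ln^2\Gamma$ in Eq.~(\ref{resA}) can be removed for general disorder, where we have no substitute for Eq.~(\ref{tail}). The second concerns the decimation rules themselves. Their agreement with the trace (\ref{trace}) has been established here for $T\to0$ at fixed $L$. At fixed positive temperature, our results describe the true dynamics and say nothing about the accuracy of those rules.

\end{document}
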